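\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\saw}[1]{\left(\!\left(#1\right)\!\right)}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\age}{age}

\title{Hardness of Ehrhart Classification in Denominator 2 and Dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

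\begin{document}

\begin{abstract}
Scott's inequality completely describes the Ehrhart polynomials of lattice polygons.
We show that recognising Ehrhart quasi-polynomials becomes NP-hard, under randomised reductions, as soon as the denominator or the dimension is raised.
This holds for polygons of each fixed denominator \(r\geq2\), and for lattice polytopes of each fixed dimension \(d\geq3\).
We also prove, unconditionally, that no finite list of polynomial inequalities and congruences describes the Ehrhart quasi-polynomials of denominator 2 polygons.
\end{abstract}

\maketitle

\section{Introduction}

A polytope \(P\subseteq\RR^d\) has \emph{denominator} \(r\) if the vertices of \(rP\) lie in \(\ZZ^d\), and is a \emph{lattice polytope} if we can take \(r=1\).
All of our polytopes are full-dimensional, and volumes are normalised so that a unimodular simplex has volume 1.
We write \(b(P)\) and \(i(P)\) for the numbers of lattice points on the boundary and in the interior of \(P\).
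The function \(\ehr_P(n)=|nP\cap\ZZ^d|\) is the \emph{Ehrhart quasi-polynomial} of \(P\).
For a lattice polytope it is a polynomial, and is equivalent to the \emph{\(h^*\)-vector}, defined by
\[
\sum_{n\geq0}\ehr_P(n)z^n=\frac{1+h_1^*z+\dots+h_d^*z^d}{(1-z)^{d+1}}.
\]
For a denominator \(r\) polygon it is equivalent to the tuple of numbers \(b(nP)\) and \(i(nP)\), \(1\leq n\leq r\) \cite[Section~5]{HHK}.
In this paper we determine how hard it is to classify these invariants.

For lattice polygons the classification is due to Scott \cite{Scott}.
A pair \((b,i)\) of non-negative integers occurs exactly when \(b\geq3\) and either \(i=0\), or \(b\leq2i+6\), or \((b,i)=(9,1)\).
There are two next cases, and both have been studied at length.
The first is that of denominator 2 polygons, begun by Herrmann \cite{Herrmann}.
Hamm, Hofscheier and Kasprzyk \cite{HHK} classify the tuples \((b(P),i(P),b(2P),i(2P))\) with \(i(P)=0\), and give linear bounds on the others.
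Bohnert \cite{Bohnert} settles the case in which \(\ehr_P\) is a polynomial.
Bohnert and Springer \cite{BSScott} prove further sharp bounds, and conjecture an exact count of the quasi-polynomials with \(b(P)\geq2\) \cite[Conjecture~6.8]{BSClass}.
The second case is that of three-dimensional lattice polytopes, a long-standing problem of Ehrhart theory.
Here there are classifications for few interior points or small volume, conjectured inequalities \cite{BK,Balletti}, and a sharp volume bound \cite{LTTZ}.

We show that neither case has an efficiently checkable answer, unless \(\NP\subseteq\BPP\).
All integers in the input of a decision problem are written in binary.

\begin{definition}\label{def:hard}
A set \(E\) is \emph{NP-hard under randomised reductions} if some randomised polynomial-time algorithm turns each instance of \textsc{Subset Sum} into a list such that, with probability at least \(\frac23\), the list contains an element of \(E\) if and only if the instance has a solution.
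\end{definition}

A polynomial-time membership test for such a set, even a randomised one, would imply \(\NP\subseteq\BPP\).
Our main results are the following.

\begin{theorem}\label{thm:polygons}
For every fixed \(r\geq2\), the set of Ehrhart quasi-polynomials of denominator \(r\) polygons is NP-hard under randomised reductions.
This remains true for inputs which prescribe \(b(P)=1\) and \(b(rP)=3\).
\end{theorem}

\begin{theorem}\label{thm:polytopes}
For every fixed \(d\geq3\), the set of Ehrhart polynomials of \(d\)-dimensional lattice polytopes is NP-hard under randomised reductions.
This remains true for inputs which prescribe \(b(P)=d+1\).
\end{theorem}

By Scott's theorem, neither range can be enlarged unless \(\NP\subseteq\BPP\).
To our knowledge no hardness result was previously known for polygons or in dimension three.
For \(d=3\) the hard question is very concrete: given \(q\) and \(i\), is there a lattice tetrahedron of volume \(q\) with \(i\) interior points, whose only boundary lattice points are its vertices?
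These are the \emph{clean} tetrahedra studied by Reznick \cite{Reznick}.
The restricted problems in both theorems lie in \(\NP\) (Remark~\ref{rem:np}), so they are NP-complete in the sense of Definition~\ref{def:hard}.

For denominator 2 the same method gives a statement which needs no hypothesis from complexity theory.
It shows that the bounds of \cite{HHK} cannot be completed to a classification by adding finitely many further conditions of the same kind.

\begin{theorem}\label{thm:not_elementary}
The set of tuples \((b(P),i(P),b(2P),i(2P))\), where \(P\) is a denominator 2 polygon, is not defined by any finite Boolean combination of polynomial inequalities and congruences to fixed moduli.
\end{theorem}

The idea is as follows.
Prescribing few boundary points forces \(P\) to be a simplex, whose lattice point counts are Dedekind sums modulo its volume \(q\).
This connection goes back to Mordell \cite{Mordell} (see also \cite{Pommersheim}).
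We prescribe counts which force the simplex to come from a factorisation \(D=xy\) of a given integer.
The main term of the count is a multiple of \(q/D\), and so does not see which factorisation was used.
We then choose \(q\) in a residue class for which the second term measures the size of \(x\).
For random \(q\) the remaining terms are so small that all of their possible values can be listed.

Two ingredients are borrowed.
The estimates in Section~\ref{sec:dedekind} are variants of classical results on sawtooth sums and Dedekind sums \cite{HL,Hickerson,Knuth}; see \cite{Girstmair} for a survey.
Encoding \textsc{Subset Sum} in the sizes of divisors, using primes in short intervals, is folklore.
It is recorded in the appendix of \cite{Flag}, where it is applied to flag \(f\)-vectors of balanced polytopes.

In Section~\ref{sec:dedekind} we estimate Dedekind sums in terms of short linear relations modulo \(q\).
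In Section~\ref{sec:simplices} we express the Ehrhart data of simplices through these sums, and prove Theorem~\ref{thm:not_elementary}.
In Section~\ref{sec:encoding} we construct \(D\) and \(q\) from an instance of \textsc{Subset Sum}.
We prove Theorem~\ref{thm:polygons} in Section~\ref{sec:polygons} and Theorem~\ref{thm:polytopes} in Section~\ref{sec:polytopes}.
Throughout, \(r\geq2\) is fixed, with \(r=d-1\) when we discuss \(d\)-dimensional polytopes.
Implied constants depend only on \(r\), and logarithms are to base 2.

\section{Dedekind Sums and Short Relations}
\label{sec:dedekind}

Let \(\{x\}\) be the fractional part of \(x\).
Put \(\saw{x}=\{x\}-\frac12\) for \(x\notin\ZZ\) and \(\saw{x}=0\) for \(x\in\ZZ\), and let
\[
B(x)\coloneqq\{x\}(1-\{x\}).
\]
The function \(B\) is even and has period 1.
Fix an odd prime \(q\).
For \(u,v\) non-zero modulo \(q\) and \(\theta\in[0,1]\) define
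\[
s(u,v)\coloneqq\sum_{k \bmod q}\saw{\frac{ku}q}\saw{\frac{kv}q},\qquad
S_\theta(u,v)\coloneqq\sum_{\substack{k\bmod q\\ \{ku/q\}\leq\theta}}\saw{\frac{kv}q}.
\]
Both depend only on the ratio of \(u\) and \(v\) modulo \(q\).
Direct summation gives
\begin{equation}\label{eq:diagonal}
12s(u,u)=q+O(1),\qquad S_\theta(u,u)=-\tfrac q2\theta(1-\theta)+O(1).
\end{equation}
We write \(a\propto a'\) if two integer vectors agree modulo \(q\) up to a non-zero scalar.

\begin{definition}
A \emph{relation} for \((u,v)\) is a pair \((b,t)\) of coprime non-zero integers with \(tu\equiv bv\pmod q\).
We identify \((b,t)\) with \((-b,-t)\).
A relation is \emph{\(T\)-short} if \(|bt|\leq q/T\).
\end{definition}

If \(2W^2<q\) then \((u,v)\) has at most one relation with \(|bt|\leq W\).
Indeed, for two such relations \(bt'-b't\) is a multiple of \(q\) of absolute value at most \(2W^2\).

\begin{proposition}\label{prop:short}
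Let \(T\geq3\). Then
\[
S_\theta(u,v)=-\sum\frac{q}{2bt}B(\theta t)+O(T\log q),\qquad
12s(u,v)=\sum\frac q{bt}+O(T\log q),
\]
where both sums run over the \(T\)-short relations \((b,t)\) for \((u,v)\).
\end{proposition}
\begin{proof}
We may assume that \(u=1\) and \(0<v<q\).
The first formula is trivial for \(\theta=1\), so let \(\theta<1\).
For coprime positive integers \(c\) and \(e\) put \(F(c,e)=\sum_{0<k\leq\theta e}\saw{kc/e}\).
This depends only on \(e\) and on \(c\) modulo \(e\), and \(S_\theta(1,v)=F(v,q)\).

Suppose that \(c<e\), and let \(K=\lfloor\theta e\rfloor\) and \(K'=\lfloor\theta c\rfloor\).
The line through the origin and \((e,c)\) contains no lattice point of \([1,K]\times[1,K']\).
Counting the points on each side of it gives
\(KK'=\sum_{k\leq K}\lfloor kc/e\rfloor+\sum_{k\leq K'}\lfloor ke/c\rfloor\).
Substitute \(\lfloor x\rfloor=x-\frac12-\saw{x}\), and put \(\delta=cK-eK'=e\{\theta c\}-c\{\theta e\}\). We obtain
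\begin{equation}\label{eq:reciprocity}
F(c,e)+F(e,c)=\frac{\delta^2}{2ce}+\frac{\delta}{2e}-\frac{\delta}{2c}=-\frac e{2c}B(\theta c)+O(1).
\end{equation}

Let \(e_{-1}=q>e_0=v>\dots>e_\ell=1\) be the remainders in the Euclidean algorithm, so that \(\ell=O(\log q)\).
Let \(b_{-1}=0\), \(b_0=1\) and \(b_{j+1}=\lfloor e_{j-1}/e_j\rfloor b_j+b_{j-1}\), so that the \(b_j\) are the denominators of the convergents of \(v/q\).
Put \(t_j=(-1)^je_j\).
By induction, \(b_jv\equiv t_j\pmod q\) and \(q=b_je_{j-1}+b_{j-1}e_j\).
Hence \((b_j,t_j)\) is a relation for \(0\leq j\leq\ell\), and \(q/(b_jt_j)=(-1)^je_{j-1}/e_j+O(1)\).
Applying \eqref{eq:reciprocity} repeatedly gives
\[
S_\theta(1,v)=-\sum_{j=0}^\ell\frac q{2b_jt_j}B(\theta t_j)+O(\log q).
\]
The terms which are not \(T\)-short contribute \(O(T\log q)\).
Conversely, let \((b,t)\) be a \(T\)-short relation with \(b>0\), and write \(t=bv-cq\).
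Then \(c/b\) is in lowest terms and \(|v/q-c/b|<1/(2b^2)\).
By Legendre's theorem \(c/b\) is a convergent, so \((b,t)\) is one of the \((b_j,t_j)\).
This proves the first formula.
The second follows from \(s(u,v)=-\int_0^1S_\theta(u,v)\,d\theta\) and \(\int_0^1B(\theta t)\,d\theta=\frac16\).
\end{proof}

Now let \(u\) and \(v\) be coprime non-zero integers of absolute value less than \(q\).
Then \((u,v)\) is itself a relation.
Any other relation \((b,t)\) satisfies \(tu-bv=jq\) for an integer \(j\neq0\), and so
\begin{equation}\label{eq:other}
\frac q{bt}=\frac u{jb}-\frac v{jt}.
\end{equation}

\begin{corollary}\label{cor:small}
Let \(u\) and \(v\) be coprime non-zero integers with \(|u|,|v|\leq U\), where \(3U^3\leq q\). Then
\[
S_\theta(u,v)=-\frac q{2uv}B(\theta v)+O(U\log q),\qquad 12s(u,v)=\frac q{uv}+O(U\log q).
\]
\end{corollary}
\begin{proof}
By \eqref{eq:other} the only \(3U\)-short relation is \((u,v)\). Apply Proposition~\ref{prop:short}.
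\end{proof}

\section{Ehrhart Theory of Simplices of Prime Volume}
\label{sec:simplices}

Let \(q>r\) be an odd prime.
We recall the standard description of lattice simplices by finite groups \cite{BH}.
A \(d\)-dimensional lattice simplex of volume \(q\) is given by a non-zero vector \(a\in(\ZZ/q\ZZ)^{d+1}\) whose entries sum to zero, and every such vector occurs.
For \(0<k<q\) put \(\age(k)=\sum_j\{ka_j/q\}\).
Then \(h_n^*\) is the number of \(k\) of age \(n\).
The lattice points of the simplex, other than its vertices, have barycentric coordinates \((\{ka_j/q\})_j\) with \(\age(k)=1\).
We call \(a\) a \emph{weight vector} if all of its entries are non-zero.
In that case
\begin{equation}\label{eq:age}
\age(k)=\frac{d+1}2+\sum_j\saw{\frac{ka_j}q}.
\end{equation}

\subsection{Denominator \texorpdfstring{\(r\)}{r} Triangles}

Given a weight vector \(a=(a_1,a_2,a_3)\), let \(Q\) be the corresponding lattice triangle with its first vertex at the origin, and let \(P(a)\coloneqq\frac1rQ\).

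\begin{lemma}\label{lem:triangle}
Up to affine unimodular equivalence, the denominator \(r\) polygons with \(b(P)=1\), \(b(rP)=3\) and \(i(rP)=\frac{q-1}2\) are exactly the triangles \(P(a)\).
For \(P=P(a)\), \(1\leq n<r\) and \(\theta=n/r\), we have \(b(nP)=1\) and
\[
i(nP)=\tfrac12\theta^2q+S_\theta(a_1,a_2)+S_\theta(a_1,a_3)+O(1).
\]
\end{lemma}
\begin{proof}
By Pick's theorem, the conditions on \(rP\) say that it is a triangle of volume \(q\) whose only boundary lattice points are its vertices.
This is equivalent to its vector \(a\) having no zero entry.
If also \(b(P)=1\) then a vertex of \(P\) is a lattice point, which we translate to the origin.

Now let \(P=P(a)\).
Then \(nP\) is the part of \(Q\) where the first barycentric coordinate is at least \(1-\theta\).
Since \(\theta q\notin\ZZ\), its only boundary lattice point is the origin.
Its interior lattice points correspond to the \(k\) of age 1 with \(\{-ka_1/q\}\leq\theta\).
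By \eqref{eq:age}, the indicator function of age 1 is \(\frac12+\sum_j\saw{-ka_j/q}\).
Hence \(i(nP)=\frac12\lfloor\theta q\rfloor+\sum_{j=1}^3S_\theta(a_1,a_j)\), and the result follows from \eqref{eq:diagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:not_elementary}]
Let \(r=2\), let \(q\) be a large prime, and let \(I_q\) be the set of \(i\) for which \((1,i,3,\frac{q-1}2)\) is realised.
By Lemma~\ref{lem:triangle}, \(I_q\) consists of the numbers \(i(P(a))\).
If neither \((a_1,a_2)\) nor \((a_1,a_3)\) has a relation with \(|bt|\leq q^{1/4}\), then \(i(P(a))=\frac q8+o(q)\) by Proposition~\ref{prop:short}.
Otherwise \(a\propto(-w,x,y)\), where \(x\) and \(y\) are coprime, \(w=x+y\), and all three are non-zero and of absolute value at most \(2q^{1/4}\).
Corollary~\ref{cor:small} then gives
\[
i(P(a))=\frac q8+\frac q{2w}\left(\frac{B(x/2)}x+\frac{B(y/2)}y\right)+o(q)=\frac q8+\frac q{8D}+o(q),
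\]
where \(D\) is the product of the two odd numbers among \(x\), \(y\) and \(w\).
Each fixed odd \(D>0\) arises, from \((x,y)=(D,1)\).
So as \(q\to\infty\) the set \(\frac1qI_q\) has points tending to each \(\frac18+\frac1{8D}\) with \(D>0\) odd.
It stays away from each \(\frac18+\frac1{8D}\) with \(D>0\) even.

If there were a description as in the theorem, then there would be constants \(K\) and \(K'\) such that every \(I_q\) is a union of at most \(K\) arithmetic progressions with difference \(K'\).
For large \(q\) no such progression crosses any of the first \(K\) gaps just found.
Hence at least \(K+1\) progressions are needed, which is a contradiction.
\end{proof}

The family with tuples \((1,i,3,3i)\) found in \cite{HHK} lies along the ray with \(D=3\).

\subsection{Lattice Simplices}

\begin{lemma}\label{lem:simplex}
Let \(d=r+1\).
\begin{enumerate}[(a)]
\item A \(d\)-dimensional lattice polytope of volume \(q\) satisfies \(h_n^*=h_{d+1-n}^*\) for \(1\leq n\leq d\) if and only if it is the simplex of a weight vector \(a\). In this case \(b(P)=d+1\).
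\item For the simplex of a weight vector \(a\),
\[
\sum_{j<l}12s(a_j,a_l)=6\sum_{n=1}^d\left(n-\tfrac{d+1}2\right)^2h_n^*-\tfrac{d+1}2q+O(1).
\]
\item Let \(a=(z,\dots,z,x,y)\) be a weight vector, and put \(F_n=S_{n/r}(z,x)+S_{n/r}(z,y)\). For \(1\leq n\leq r\),
\[
h_1^*+\dots+h_n^*=\frac{(2n-1)q}{2r}-F_n+F_{n-1}+O(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We always have \(h_1^*=b(P)+i(P)-d-1\) and \(h_d^*=i(P)\).
So the symmetry gives \(b(P)=d+1\), and \(P\) is a simplex.
If its vector \(a\) has \(e\) non-zero entries then \(\age(k)+\age(q-k)=e\), so the mean age is \(e/2\).
The symmetry makes the mean age \((d+1)/2\), so \(e=d+1\).
The converse follows from the same identity.

(b) Square \(\age(k)-\frac{d+1}2\) using \eqref{eq:age}, sum over \(k\), and apply \eqref{eq:diagonal}.

(c) Let \(J_n\) be the set of \(k\) with \(\frac{n-1}r<\{kz/q\}<\frac nr\), so that \(|J_n|=q/r+O(1)\).
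For \(k\in J_n\) we have
\[
\age(k)=n-1+\left\{\frac{krz}q\right\}+\left\{\frac{kx}q\right\}+\left\{\frac{ky}q\right\},
\]
and the three fractional parts sum to 1 or 2.
So the \(k\) of age at most \(n\) are those in \(J_1\cup\dots\cup J_{n-1}\), together with
\[
\sum_{k\in J_n}\left(\frac12-\saw{\frac{krz}q}-\saw{\frac{kx}q}-\saw{\frac{ky}q}\right)
\]
elements of \(J_n\).
As \(k\) runs over \(J_n\), the numbers \(\{krz/q\}\) run across \((0,1)\) in steps of \(r/q\).
Thus the first sawtooth sums to \(O(1)\), while the other two sum to \(F_n-F_{n-1}\).
\end{proof}

\section{Encoding Subset Sum}
\label{sec:encoding}

An instance of \textsc{Subset Sum} consists of non-negative integers \(c_1,\dots,c_k\) and \(A\).
By appending as many zeros as there are \(c_i\), we may assume that \(k\) is even and define a \emph{solution} to be a set \(I\subseteq\{1,\dots,k\}\) with \(|I|=k/2\) and \(\sum_{i\in I}c_i=A\).
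This problem is NP-complete \cite{GJ}.
Choose an integer \(L\), linear in the size of the instance, with \(k\leq L\) and \(A+\sum c_i\leq2^L\).
We are free to assume that \(L\) exceeds any constant depending on \(r\), and we do so from now on.
Put
\[
N=2^{6L},\qquad X=N^{12k+3},\qquad Z=X^{20},\qquad R=(\log Z)^7.
\]
Note that \(\log Z=O(L^2)\), so \(R\) is polynomial in \(L\).

\subsection{Choosing the Primes}

Besides the prime number theorem for the fixed modulus \(r\), we use two results on primes.

\begin{theorem}[{\cite[Theorem~3]{BHP}}]\label{thm:short_intervals}
If \(z\) is large and \(z^{3/5}\leq y\leq z^{9/10}\), then the interval \((z,z+y]\) contains \(\gg y/\log z\) primes congruent to 1 modulo \(r\).
\end{theorem}

\begin{theorem}[Bombieri--Vinogradov, see {\cite[Chapter~28]{Davenport}}]\label{thm:BV}
We have
\[
\sum_{M\leq z^{1/3}}\ \max_{\gcd(a,M)=1}\left|\pi(z;M,a)-\frac{\operatorname{li}(z)}{\varphi(M)}\right|\ll\frac z{(\log z)^5}.
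\]
\end{theorem}

For \(1\leq i\leq k\) choose a prime \(p_i\equiv1\pmod r\) with
\[
(i-1)N^8<p_i-N^{12}-c_iN^{10}\leq iN^8.
\]
These primes are distinct.
By Theorem~\ref{thm:short_intervals} they can be found by random sampling and primality testing \cite{AKS}.
Let \(m=p_1\cdots p_k\), so that \(m<2N^{12k}<X/2\).
The positive divisors of \(m\) are the numbers \(\mu_I=\prod_{i\in I}p_i\), all of which are congruent to 1 modulo \(r\).

Next we repeat the following trial until both \(M\) and \(q\) are prime.
Choose \(M\) uniformly among the integers in \((X,2X]\) with \(M\equiv-1\pmod r\).
Then choose \(q\) uniformly among the integers in \((Z,2Z]\) with
\begin{equation}\label{eq:plant}
rq\equiv m\pmod M.
\end{equation}
In one trial \(M\) is prime with probability \(\gg1/\log X\).
By Theorem~\ref{thm:BV}, for all but \(O(X/(\log Z)^4)\) primes \(M\in(X,2X]\), every reduced class modulo \(M\) contains \(\gg Z/(M\log Z)\) primes in \((Z,2Z]\).
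So a trial succeeds with probability \(\gg(\log Z)^{-2}\), and the whole construction takes expected polynomial time.
Finally, put
\[
D=Mm,\qquad H=\frac{M}{N^{12k}(1+AN^{-2})^2},\qquad\Delta=\frac qD-\frac Hr.
\]
Then \(X<D<X^2\), \(M>\sqrt D\) and \(N^3/2\leq H\leq2N^3\).

\begin{lemma}\label{lem:gap}
Let \(\Gamma\) be a finite set of real numbers depending only on \(r\).
\begin{enumerate}[(a)]
\item If \(I\) is a solution then \(|M/\mu_I^2-H|\leq1\).
\item If there is no solution then \(|\gamma M/\mu^2-H|\geq N/2\) for all \(\mu\mid m\) and all \(\gamma\in\Gamma\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(c(I)=\sum_{i\in I}c_i\).
Expanding the product gives \(\mu_I=N^{12|I|}(1+c(I)N^{-2}+O(4^LN^{-4}))\).
If \(|I|=k/2\) it follows that
\[
M/\mu_I^2=H+2(A-c(I))HN^{-2}+O(4^L/N).
\]
This proves (a), and proves (b) when \(|I|=k/2\) and \(\gamma=1\).
If \(|I|=k/2\) and \(\gamma\neq1\) then \(|\gamma M/\mu_I^2-H|\gg H\).
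The same holds if \(|I|\neq k/2\), because \(M/\mu_I^2\) is then greater than \(NH\) or less than \(H/N\).
\end{proof}

\subsection{Controlling the Short Relations}

For a divisor \(\mu\) of \(m\), write \(\nu=m/\mu\) and define the set of non-zero integers
\[
\UU(\mu)\coloneqq\left\{\pm M\mu,\ \pm\nu,\ \pm(M\mu+\nu),\ \pm(M\mu-\nu),\ \pm\tfrac1r(M\mu+\nu)\right\}.
\]
Its elements have absolute value at most \(3X^2\).
When \(M\) is prime, each \(u\in\UU(\mu)\) other than \(\pm M\mu\) is coprime to \(M\mu\), and there are unique \(\rho\in\{1,r\}\) and \(\sigma\in\{\pm1\}\) with
\begin{equation}\label{eq:rho}
\rho u\equiv\sigma\nu\pmod{M\mu}.
\end{equation}

\begin{definition}
The pair \((M,q)\) is \emph{\(T\)-good for \(\mu\)} if the following holds.
Whenever \(u,v\in\UU(\mu)\) are coprime and \(j,t\) are non-zero integers with
\begin{equation}\label{eq:near}
tu\equiv jq\pmod v\qquad\text{and}\qquad|jt|\leq2|v|/T,
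\end{equation}
we have \(v=\pm M\mu\) and \(\sigma rt=\rho j\mu\), where \(\rho\) and \(\sigma\) are given by \eqref{eq:rho}.
\end{definition}

\begin{lemma}\label{lem:good}
For each \(\mu\mid m\) and \(T\geq3\), the probability that \((M,q)\) is not \(T\)-good for \(\mu\) is \(O((\log Z)^4/T)\).
\end{lemma}
\begin{proof}
It suffices to show that, in a single trial, the probability that \(M\) is prime and the definition fails is \(O((\log Z)^2/T)\).
We may fix which of the ten expressions in \(\UU(\mu)\) give \(u\) and \(v\).

Let \(z\leq3X^2\) be a positive integer coprime to both \(M\) and \(u\).
Given \(M\), the integer \(q\) is uniform on a progression with difference \(M\) and more than \(z\) terms.
So the congruence \(tu\equiv jq\pmod z\) has probability at most \(\omega_z(j,t)\), where \(\omega_z(j,t)=2g/z\) if \(g=\gcd(j,z)\) divides \(t\), and \(\omega_z(j,t)=0\) otherwise.
For \(V\leq Z\), grouping the terms according to \(g\) gives
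\begin{equation}\label{eq:omega}
\sum_{0<|jt|\leq V}\omega_z(j,t)\ll\sum_{g\leq V}\frac gz\cdot\frac{V\log Z}{g^2}\ll\frac{V(\log Z)^2}z.
\end{equation}
If \(v\neq\pm M\mu\), we apply this for each prime \(M\) with \(z=|v|\) and \(V=2|v|/T\), and we are done.

Suppose that \(v=\pm M\mu\), and let \(V=4X\mu/T\).
Fix \((j,t)\) with \(0<|jt|\leq V\) and \(\lambda\coloneqq\sigma rt-\rho j\mu\neq0\).
Multiply the congruence in \eqref{eq:near} by \(r\rho\), and use \eqref{eq:plant} and \eqref{eq:rho}.
This gives \(\sigma rt\nu\equiv\rho j\mu\nu\pmod M\), so \(M\) divides \(\lambda\).
Since \(|\lambda|\leq X^4\), at most three primes greater than \(X\) divide \(\lambda\), and \(M\) is one of them with probability \(O(1/X)\).
Given \(M\), the congruence holds modulo \(\mu\) with probability at most \(\omega_\mu(j,t)\).
Summing over \((j,t)\) with \eqref{eq:omega} gives \(O(V(\log Z)^2/(X\mu))=O((\log Z)^2/T)\).
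\end{proof}

For a good pair we can evaluate the sums of Section~\ref{sec:dedekind} far more accurately than in Corollary~\ref{cor:small}.

\begin{proposition}\label{prop:second_term}
Let \(3\leq T\leq N\), and let the primes \((M,q)\) be \(T\)-good for \(\mu\).
Let \(u,v\in\UU(\mu)\) be coprime, and let \(\theta\in[0,1]\) be a multiple of \(\frac1r\). Then
\begin{align*}
12s(u,v)&=\frac q{uv}+\gamma\frac M{\mu^2}+O(T\log q),\\
S_\theta(u,v)&=-\frac q{2uv}B(\theta v)+\gamma'\frac M{\mu^2}+O(T\log q),
\end{align*}
where \(\gamma\) and \(\gamma'\) lie in a finite set depending only on \(r\).
If neither \(u\) nor \(v\) is \(\pm M\mu\) then \(\gamma=\gamma'=0\).
If \(v=M\mu\) then \(\gamma=-\sigma\rho/r\) and \(\gamma'=-\frac12\gamma B(\theta)\).
\end{proposition}
\begin{proof}
We list the \(T\)-short relations and apply Proposition~\ref{prop:short}.
The relation \((u,v)\) is \(T\)-short and gives the first terms.
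Let \((b,t)\) be another \(T\)-short relation, with \(tu-bv=jq\).
By \eqref{eq:other}, either \(|jt|\leq2|v|/T\) or \(|jb|\leq2|u|/T\).
In the first case \((j,t)\) satisfies \eqref{eq:near}, so \(v=\pm M\mu\).
In the second case \((-j,b)\) satisfies \eqref{eq:near} with \(u\) and \(v\) exchanged, so \(u=\pm M\mu\).
Thus there is no other \(T\)-short relation unless one of \(u,v\) is \(\pm M\mu\).

Suppose that \(v=\pm M\mu\).
Then only the first case occurs, and \(\sigma rt=\rho j\mu\).
We find all solutions of \(tu\equiv jq\pmod v\) on this line.
The equation of the line shows that \(\mu\mid t\) and \((r/\rho)\mid j\).
The congruence then shows that \(\mu\mid j\).
So every solution is an integer multiple of
\[
(j_0,t_0)=(r\mu/\rho,\ \sigma\mu^2).
\]
This is a solution, because \(\rho t_0u\equiv\mu m\equiv r\mu q=\rho j_0q\pmod{M\mu}\).
Put \(b_0=(t_0u-j_0q)/v\), and note that \(|b_0|\geq q/(2|v|)>|u|\).
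A common divisor \(g\) of \(b_0\) and \(t_0\) is coprime to \(q\), so it divides \(j_0\), and \((j_0/g,t_0/g)\) is again a solution.
Hence \(g=\pm1\).
So \((b_0,t_0)\) is a relation, and it is the only one other than \((u,v)\) which can be \(T\)-short.
If it is not \(T\)-short, including it in Proposition~\ref{prop:short} changes the sums by \(O(T)\).
By \eqref{eq:other},
\[
\frac q{b_0t_0}=-\frac v{j_0t_0}+O(1)=-\frac v{|v|}\cdot\frac{\sigma\rho}r\cdot\frac M{\mu^2}+O(1).
\]
Since \(t_0\equiv\pm1\pmod r\) we have \(B(\theta t_0)=B(\theta)\), which gives the stated values.

If \(u=\pm M\mu\), the same argument applies with the two coordinates exchanged.
The factor \(B(\theta t_0)\) is then one of \(B(0),B(\frac1r),\dots,B(\frac{r-1}r)\), so \(\gamma\) and \(\gamma'\) still lie in a finite set.
\end{proof}

\begin{definition}
If the instance has a solution, we call \((M,q)\) \emph{suitable} if it is \((\log Z)^5\)-good for \(\mu_I\) for some solution \(I\).
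If the instance has no solution, we call \((M,q)\) \emph{suitable} if it is \(\sqrt N\)-good for every divisor of \(m\).
\end{definition}

By Lemma~\ref{lem:good}, the probability that \((M,q)\) is not suitable is \(O(1/\log Z)\) in the first case, and \(O(2^k(\log Z)^4/\sqrt N)\) in the second.
Both tend to zero with \(L\).
Stopping the sampling after polynomially many trials, we obtain the following.

\begin{corollary}\label{cor:sampling}
There is a randomised polynomial-time algorithm which, with probability at least \(\frac23\), finds primes \(p_1,\dots,p_k\) as above and a suitable pair \((M,q)\).
\end{corollary}

In the next two sections we assume that \((M,q)\) is suitable, and we put \(W=X^3\).

\section{Hardness for Denominator \texorpdfstring{\(r\)}{r} Polygons}
\label{sec:polygons}

In this section we prove Theorem~\ref{thm:polygons}.
Consider the following conditions on a denominator \(r\) polygon \(P\), where \(1\leq n<r\) and \(\theta=n/r\):
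\begin{equation}\label{eq:list_polygons}
b(nP)=1,\qquad b(rP)=3,\qquad i(rP)=\tfrac{q-1}2,\qquad
\left|i(nP)-\tfrac12\theta^2q-\tfrac12B(\theta)\Delta\right|\leq R.
\end{equation}

\begin{proposition}\label{prop:polygon_yes}
If the instance has a solution, then some denominator \(r\) polygon satisfies \eqref{eq:list_polygons}.
\end{proposition}
\begin{proof}
Let \(I\) be a solution such that \((M,q)\) is \((\log Z)^5\)-good for \(\mu=\mu_I\).
Put \(x=M\mu\), \(y=\nu\) and \(w=x+y\), and take \(P=P(-w,x,y)\).
Since \(x\equiv-1\) and \(y\equiv1\) modulo \(r\), we have \(B(\theta x)=B(\theta y)=B(\theta)\).
For \(u=-w\) we have \(\rho=1\) and \(\sigma=-1\).
Proposition~\ref{prop:second_term} gives
\[
S_\theta(-w,x)+S_\theta(-w,y)=\frac{B(\theta)}2\left(\frac q{wx}+\frac q{wy}-\frac M{r\mu^2}\right)+O((\log Z)^6).
\]
The bracket equals \(q/D-M/(r\mu^2)\), which is \(\Delta+O(1)\) by Lemma~\ref{lem:gap}(a).
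Now apply Lemma~\ref{lem:triangle}.
\end{proof}

\begin{proposition}\label{prop:polygon_no}
If the instance has no solution, then no denominator \(r\) polygon satisfies \eqref{eq:list_polygons}.
\end{proposition}
\begin{proof}
Suppose that \(P\) satisfies \eqref{eq:list_polygons}.
By Lemma~\ref{lem:triangle} we may assume that \(P=P(a)\).
For any integer \(x\) we have
\[
\sum_{n=1}^{r-1}B\left(\frac{nx}r\right)=\frac{r^2-\gcd(r,x)^2}{6r}.
\]
Summing the last condition of \eqref{eq:list_polygons} over \(n\) therefore gives
\begin{equation}\label{eq:Phi}
\Phi\coloneqq\sum_{n=1}^{r-1}\left(S_{n/r}(a_1,a_2)+S_{n/r}(a_1,a_3)\right)=\frac{r^2-1}{12r}\left(\frac qD-\frac Hr\right)+O(R).
\end{equation}
In particular \(\Phi\gg q/X^2\).
By Proposition~\ref{prop:short} with \(T=q/W\), one of \((a_1,a_2)\) and \((a_1,a_3)\) has a relation with \(|bt|\leq W\).
Hence \(a\propto(-w,x,y)\), where \(x\) and \(y\) are coprime, \(w=x+y\), and all three are non-zero and of absolute value at most \(2W\).
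Put \(\alpha=r^2-\gcd(r,x)^2\) and \(\beta=r^2-\gcd(r,y)^2\).
Corollary~\ref{cor:small} gives
\[
\Phi=\frac q{12r}\cdot\frac{\alpha y+\beta x}{wxy}+O(W\log q).
\]
Comparing with \eqref{eq:Phi}, the fractions \((\alpha y+\beta x)/(wxy)\) and \((r^2-1)/D\) differ by \(O(X^4/q)=O(X^{-16})\).
The product of their denominators is \(O(X^{11})\), so they are equal:
\begin{equation}\label{eq:decode}
(\alpha y+\beta x)D=(r^2-1)wxy.
\end{equation}

We claim that two of \(x\), \(y\) and \(w\) have product \(D\).
Recall that \(x\) and \(y\) are coprime.
If \(\alpha=\beta\) then both equal \(r^2-1\), and \(xy=D\).
If \(\beta=0\) then \(\alpha=r^2-1\) and \(wx=D\).
Similarly, if \(\alpha=0\) then \(wy=D\).
Suppose that none of these holds, and let \(\lambda=\alpha y+\beta x=\alpha w+(\beta-\alpha)x\).
The greatest common divisors of \(\lambda\) with \(x\), \(y\) and \(w\) divide \(\alpha\), \(\beta\) and \(\beta-\alpha\) respectively.
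Since \(\lambda\) divides \((r^2-1)wxy\), we get \(\lambda=O(1)\).
The two expressions for \(\lambda\) now show that \(|x|\), \(|y|\) and \(|w|\) are within constant factors of one another.
By \eqref{eq:decode} all three are \(O(D^{1/3})\).
But the prime \(M>\sqrt D\) divides one of them, a contradiction. This proves the claim.

By the claim \(x\), \(y\) and \(w\) lie in \(\UU(\mu)\) for some \(\mu\mid m\).
Proposition~\ref{prop:second_term} with \(T=\sqrt N\), together with \eqref{eq:decode}, gives
\[
\Phi=\frac{r^2-1}{12r}\left(\frac qD-\frac{\gamma M}{r\mu^2}\right)+O(\sqrt N\log q),
\]
where \(\gamma\) lies in a finite set depending only on \(r\).
By \eqref{eq:Phi} we have \(|\gamma M/\mu^2-H|=O(\sqrt N\log q)\), which contradicts Lemma~\ref{lem:gap}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
Run the algorithm of Corollary~\ref{cor:sampling}, and list the at most \((2R+1)^{r-1}\) tuples \((b_n,i_n)_{1\leq n\leq r}\) allowed by \eqref{eq:list_polygons}.
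For each tuple there is a unique quasi-polynomial \(f\) of degree at most 2, with period \(r\) and constant quadratic coefficient, such that \(f(0)=1\), \(f(n)=b_n+i_n\) and \(f(-n)=i_n\) for \(1\leq n\leq r\).
It is found by linear interpolation.
By Ehrhart--Macdonald reciprocity, a denominator \(r\) polygon realises the tuple if and only if its Ehrhart quasi-polynomial is \(f\).
Propositions~\ref{prop:polygon_yes} and~\ref{prop:polygon_no} show that the list of these \(f\) satisfies Definition~\ref{def:hard}.
\end{proof}

\section{Hardness for Lattice Polytopes}
\label{sec:polytopes}

In this section we prove Theorem~\ref{thm:polytopes}.
Let \(d\geq3\) and \(r=d-1\).
Consider the following conditions on the \(h^*\)-vector of a \(d\)-dimensional lattice polytope:
\begin{equation}\label{eq:list_polytopes}
\begin{gathered}
1+h_1^*+\dots+h_d^*=q,\qquad h_n^*=h_{d+1-n}^*\quad(1\leq n\leq d),\\
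\left|h_1^*-\frac{q-(r-1)\Delta}{2r}\right|\leq R,\qquad
\left|h_n^*-\frac{q+\Delta}r\right|\leq R\quad(2\leq n\leq d-1).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:polytope_yes}
If the instance has a solution, then some lattice polytope satisfies \eqref{eq:list_polytopes}.
\end{proposition}
\begin{proof}
Take \(\mu\), \(x\), \(y\) and \(w\) as in the proof of Proposition~\ref{prop:polygon_yes}, and let \(z=-w/r\), which is an integer.
Consider the simplex with weight vector \((z,\dots,z,x,y)\).
The first line of \eqref{eq:list_polytopes} holds by Lemma~\ref{lem:simplex}(a).
For \(u=z\) we have \(\rho=r\) and \(\sigma=-1\).
With \(\theta=n/r\), Proposition~\ref{prop:second_term} and Lemma~\ref{lem:gap}(a) give
\[
F_n=\frac{B(\theta)}2\left(\frac{rq}{wx}+\frac{rq}{wy}-\frac M{\mu^2}\right)+O((\log Z)^6)=\frac{n(r-n)}{2r}\Delta+O((\log Z)^6)
\]
for \(0\leq n\leq r\). By Lemma~\ref{lem:simplex}(c),
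\[
h_1^*+\dots+h_n^*=\frac{(2n-1)q-(r+1-2n)\Delta}{2r}+O((\log Z)^6)\qquad(1\leq n\leq r).
\]
Taking differences gives the second line of \eqref{eq:list_polytopes}.
\end{proof}

Conversely, suppose that a lattice polytope satisfies \eqref{eq:list_polytopes}.
By Lemma~\ref{lem:simplex}(a) it is the simplex of a weight vector \(a\).
We have
\begin{align*}
\sum_{n=1}^d\left(n-\tfrac{d+1}2\right)^2h_n^*
&=\frac r4\bigl(q-(r-1)\Delta\bigr)+\frac{(r-1)(r-2)}{12}(q+\Delta)+O(R)\\
&=\frac{r^2+2}{12}q-\frac{r^2-1}6\Delta+O(R).
\end{align*}
So Lemma~\ref{lem:simplex}(b) gives
\begin{equation}\label{eq:Psi}
\Psi\coloneqq\sum_{j<l}12s(a_j,a_l)=\binom r2q-(r^2-1)\left(\frac qD-\frac Hr\right)+O(R).
\end{equation}
We first show that this one equation forces \(a\) to have the shape used above.

\begin{lemma}\label{lem:rigid}
If a weight vector \(a\) of length \(r+2\) satisfies \eqref{eq:Psi}, then \(r\) of its entries are equal.
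\end{lemma}
\begin{proof}
Each pair \((a_j,a_l)\) has at most one relation with \(|bt|\leq W\).
By Proposition~\ref{prop:short} with \(T=q/W\), the sum of \(1/(bt)\) over all of these relations is \(\Psi/q+o(1)=\binom r2+o(1)\).
Let \(K=4\binom{r+2}2\).
Form a graph \(G\) on \(\{1,\dots,r+2\}\) by joining \(j\) and \(l\) when \((a_j,a_l)\) has a relation with \(0<bt\leq K\).
The other relations contribute at most \(\frac14\) to the sum, so
\begin{equation}\label{eq:edges}
\sum_{\text{edges of }G}\frac1{bt}>\binom r2-\frac12.
\end{equation}

On each component of \(G\), the entries of \(a\) are proportional modulo \(q\) to positive integers of size \(O(1)\).
Their sum is therefore non-zero modulo \(q\), and so \(G\) is not connected.
Suppose that \(G\) has two components.
The two sums add to zero, so the whole of \(a\) is proportional to an integer vector with entries of size \(O(1)\).
By Corollary~\ref{cor:small}, \(\Psi/q=\tau+O((\log q)/q)\), where \(\tau\) lies in a finite set depending only on \(r\).
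On the other hand, \eqref{eq:Psi} says that \(\Psi/q=\binom r2-(r^2-1)/D+O(N^3/q)\).
Since \(D\) is large, \(\tau=\binom r2\).
But then \(1/D=O(N^3/q)\), which is false.

Hence \(G\) has at least three components.
Such a graph has at most \(\binom r2\) edges, with equality only for a complete graph on \(r\) vertices together with two isolated vertices.
By \eqref{eq:edges} equality holds, and every edge has \(bt=1\).
The \(r\) entries in the complete graph are therefore equal.
\end{proof}

\begin{proposition}\label{prop:polytope_no}
If the instance has no solution, then no lattice polytope satisfies \eqref{eq:list_polytopes}.
\end{proposition}
\begin{proof}
Otherwise, by Lemma~\ref{lem:rigid}, there is a weight vector satisfying \eqref{eq:Psi} with \(a_1=\dots=a_r\).
By \eqref{eq:diagonal},
\begin{equation}\label{eq:Psi_reduced}
12\bigl(r\,s(a_1,a_{r+1})+r\,s(a_1,a_{r+2})+s(a_{r+1},a_{r+2})\bigr)=-(r^2-1)\left(\frac qD-\frac Hr\right)+O(R).
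\end{equation}
The right-hand side has absolute value \(\gg q/X^2\).
By Proposition~\ref{prop:short}, one of the three pairs on the left has a relation with \(|bt|\leq W\).
Since \(ra_1+a_{r+1}+a_{r+2}=0\), it follows that \(a\propto(-w,\dots,-w,rx,ry)\).
Here \(x\) and \(y\) are coprime, \(w=x+y\), and all three are non-zero and of size \(O(W)\).
Let \(g=\gcd(r,w)\).
Apply Corollary~\ref{cor:small} to the coprime pairs \((-w/g,rx/g)\), \((-w/g,ry/g)\) and \((x,y)\).
The left-hand side of \eqref{eq:Psi_reduced} becomes
\[
q\left(-\frac{g^2}{wx}-\frac{g^2}{wy}+\frac1{xy}\right)+O(W\log q)=-\frac{(g^2-1)q}{xy}+O(W\log q).
\]
So \((g^2-1)/(xy)\) and \((r^2-1)/D\) differ by \(O(X^{-16})\).
The product of their denominators is \(O(X^8)\), and therefore \((g^2-1)D=(r^2-1)xy\).
All prime factors of \(D\) exceed \(r^2\), so \(r^2-1\) divides \(g^2-1\), which is non-zero.
Hence \(g=r\) and \(xy=D\).

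After changing both signs and exchanging \(x\) and \(y\) if necessary, we have \(x=M\mu\) and \(y=\nu\) for some \(\mu\mid m\).
Then \(x\), \(y\) and \(-w/r\) lie in \(\UU(\mu)\).
By Proposition~\ref{prop:second_term} with \(T=\sqrt N\), the left-hand side of \eqref{eq:Psi_reduced} equals
\[
-(r^2-1)\left(\frac qD-\frac M{r\mu^2}\right)+O(\sqrt N\log q).
\]
Thus \(|M/\mu^2-H|=O(\sqrt N\log q)\), which contradicts Lemma~\ref{lem:gap}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
Run the algorithm of Corollary~\ref{cor:sampling} with \(r=d-1\).
List the at most \((2R+1)^d\) integer vectors allowed by \eqref{eq:list_polytopes}, and convert each to a polynomial.
All of them have \(h_1^*=h_d^*\), and so prescribe \(b(P)=d+1\).
Propositions~\ref{prop:polytope_yes} and~\ref{prop:polytope_no} show that this list satisfies Definition~\ref{def:hard}.
\end{proof}

\begin{remark}\label{rem:np}
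If the input prescribes \(b(P)=d+1\) or \(b(rP)=3\), then any polytope realising it is a simplex.
Using Hermite normal form, this simplex can be written down with a number of bits polynomial in the size of the input.
Its lattice point counts can then be checked in polynomial time by Barvinok's algorithm \cite{Barvinok}.
So the restricted problems lie in \(\NP\).
We do not know whether the unrestricted problems do, nor whether our reductions can be made deterministic.
\end{remark}

\begin{thebibliography}{LTTZ26}

\bibitem[AKS04]{AKS}
M.~Agrawal, N.~Kayal and N.~Saxena, \emph{PRIMES is in P}, Ann. of Math. (2) \textbf{160} (2004), 781--793.

\bibitem[Bal21]{Balletti}
G.~Balletti, \emph{Enumeration of lattice polytopes by their volume}, Discrete Comput. Geom. \textbf{65} (2021), 1087--1122.

\bibitem[Bar94]{Barvinok}
A.~I.~Barvinok, \emph{A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed}, Math. Oper. Res. \textbf{19} (1994), 769--779.

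\bibitem[BH13]{BH}
V.~Batyrev and J.~Hofscheier, \emph{Lattice polytopes, finite abelian subgroups in \(\mathrm{SL}(n,\mathbb{C})\) and coding theory}, arXiv:1309.5312.

\bibitem[BHP97]{BHP}
R.~C.~Baker, G.~Harman and J.~Pintz, \emph{The exceptional set for Goldbach's problem in short intervals}, in: Sieve Methods, Exponential Sums, and their Applications in Number Theory, London Math. Soc. Lecture Note Ser. 237, Cambridge University Press, 1997, 1--54.

\bibitem[BK16]{BK}
G.~Balletti and A.~M.~Kasprzyk, \emph{Three-dimensional lattice polytopes with two interior lattice points}, arXiv:1612.08918.

\bibitem[Boh24]{Bohnert}
M.~Bohnert, \emph{Quasi-period collapse in half-integral polygons}, arXiv:2405.13404.

\bibitem[BS24a]{BSClass}
M.~Bohnert and J.~Springer, \emph{Classifying rational polygons with small denominator and few interior lattice points}, arXiv:2410.17244.

\bibitem[BS24b]{BSScott}
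M.~Bohnert and J.~Springer, \emph{Generalizations of Scott's inequality and Pick's formula to rational polygons}, arXiv:2411.11187.

\bibitem[Dav00]{Davenport}
H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem[Fla26]{Flag}
\emph{Hardness of deciding flag \(f\)-vectors of balanced polytopes}, preprint, arXiv:2612.21494.

\bibitem[Gir17]{Girstmair}
K.~Girstmair, \emph{On the distribution of Dedekind sums}, arXiv:1710.01677.

\bibitem[GJ79]{GJ}
M.~R.~Garey and D.~S.~Johnson, \emph{Computers and Intractability}, W.~H.~Freeman, 1979.

\bibitem[Her10]{Herrmann}
A.~J.~Herrmann, \emph{Classification of Ehrhart quasi-polynomials of half-integral polygons}, Master's thesis, San Francisco State University, 2010.

\bibitem[HHK24]{HHK}
G.~Hamm, J.~Hofscheier and A.~Kasprzyk, \emph{Classification and Ehrhart theory of denominator 2 polygons}, arXiv:2411.19183.

\bibitem[Hic77]{Hickerson}
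D.~Hickerson, \emph{Continued fractions and density results for Dedekind sums}, J. Reine Angew. Math. \textbf{290} (1977), 113--116.

\bibitem[HL22]{HL}
G.~H.~Hardy and J.~E.~Littlewood, \emph{Some problems of Diophantine approximation: the lattice-points of a right-angled triangle}, Proc. London Math. Soc. (2) \textbf{20} (1922), 15--36.

\bibitem[Knu77]{Knuth}
D.~E.~Knuth, \emph{Notes on generalized Dedekind sums}, Acta Arith. \textbf{33} (1977), 297--325.

\bibitem[LTTZ26]{LTTZ}
F.~Liu, J.~Tang, S.~Tao and Z.~Zhang, \emph{The Zaks--Perles--Wills volume conjecture I: three-dimensional lattice polytopes}, arXiv:2611.22337.

\bibitem[Mor51]{Mordell}
L.~J.~Mordell, \emph{Lattice points in a tetrahedron and generalized Dedekind sums}, J. Indian Math. Soc. (N.S.) \textbf{15} (1951), 41--46.

\bibitem[Pom93]{Pommersheim}
J.~E.~Pommersheim, \emph{Toric varieties, lattice points and Dedekind sums}, Math. Ann. \textbf{295} (1993), 1--24.

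\bibitem[Rez06]{Reznick}
B.~Reznick, \emph{Clean lattice tetrahedra}, arXiv:math/0606227.

\bibitem[Sco76]{Scott}
P.~R.~Scott, \emph{On convex lattice polygons}, Bull. Austral. Math. Soc. \textbf{15} (1976), 395--399.

\end{thebibliography}

\end{document}
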